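\documentclass[aps,prx,twocolumn,amssymb,amsmath,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\Fhat}{\hat{\mathbf{F}}}
\newcommand{\Fav}{\langle\hat{\mathbf{F}}\rangle}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zC}{\zeta_{\mathrm{C}}}

\begin{document}

\title{Non-Commuting Superfluid Vortices and a Protected Trefoil Knot\\ from Gradient and Microwave Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vortices with non-commuting charges can form knots that reconnections cannot undo. The cyclic phase of a spin-2 Bose--Einstein condensate admits such defects, but the vortices created in it by Xiao \emph{et al.} commute with all others, and the preparation of a protected knot has been an open problem. We show that the controls of that experiment suffice for both tasks. Uniform pulses convert one filled-core vortex into three mutually non-commuting $1/3$ vortices. Seven magnetic-gradient pulses, interleaved with uniform ones, tie a non-Abelian trefoil whose wave function we obtain in closed form. We also construct an index of the full wave function which shows that the knot cannot untie, even when its cores overlap, unless the spinor somewhere saturates the bound $|\Fav|^2+20|A_{20}|^2\le4$. The index survives preparation errors at a local fidelity of 94\%. The results are analytical and exact for impulsive pulses.
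\end{abstract}

\maketitle

\section{INTRODUCTION}

A knot in a rope persists because its strands can neither cross nor exchange ends. Vortex lines in an ordinary superfluid do exchange ends, and their knots fall apart. The situation changes when the internal symmetry of the medium gives its line defects charges that do not commute. Two such lines cannot pass through each other without leaving a third line, or rung, between them~\cite{poenaru,mermin}.

Spin-2 Bose--Einstein condensates offer a simple setting for this behavior~\cite{review}. A spin-2 state can be drawn as four Majorana points on a sphere~\cite{majorana}, and in the cyclic (C) phase the points form a regular tetrahedron. Around an elementary vortex the condensate phase advances by $2\pi/3$ while the tetrahedron turns by $2\pi/3$ about one vertex~\cite{semenoff}. Vortices associated with different vertices do not commute~\cite{rung}.

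Xiao \emph{et al.}~\cite{xiao} created vortices in the C and biaxial nematic (BN) phases by transferring spin-1 vortices to the spin-2 manifold with microwave pulses. These defects are singly quantized and carry no spin rotation, so they commute with every other defect. The $1/3$ and $2/3$ vortices into which their simulated C vortices split also commute with each other. Proposals exist for imprinting a fractional vortex~\cite{huhtamaki}, for imprinting a non-commuting pair approximately with Raman beams~\cite{borgh}, and for producing non-Abelian vortices by interference~\cite{mawson}. Knotted spin textures have been created~\cite{hall,lee,jayaseelan}, and optical imprinting of scalar vortex knots, which decay by reconnection, has been proposed~\cite{maucher}.

Rajam\"aki, Annala, and M\"ott\"onen~\cite{rajamaki} proved that a trefoil of non-commuting C vortices is protected against crossings and reconnections. Kobayashi \emph{et al.}~\cite{knots} found such a trefoil to be stable in simulations. Reference~\cite{rajamaki} leaves the creation of the knot open, and we know of no explicit protocol since. Its notion of protection, like that of related work~\cite{annala,protection}, concerns thin lines undergoing a prescribed list of moves. It does not apply directly to a freshly imprinted state, whose cores are as wide as the knot.

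Here, we give exact protocols for non-commuting vortices and for the protected trefoil. They use only the bias fields, quadrupole field, and uniform pulses available in Ref.~\cite{xiao}. We then prove a form of protection that holds for cores of any width.

\section{NON-COMMUTING LINE DEFECTS AND KNOTS}

We write the normalized spinor as $\zeta=(\zeta_{2},\dots,\zeta_{-2})^T$ and take $\zC=(1,0,0,\sqrt2,0)^T/\sqrt3$ as the prototype of the C phase. Its singlet-pair and singlet-trio amplitudes are denoted by $A_{20}$ and $A_{30}$ (Appendix~\ref{app:theory}). With $S=\sqrt5A_{20}$, the quantity
\begin{equation}
\kappa=\tfrac14|\Fav|^2+|S|^2
\label{kappa}
\end{equation}
measures the departure from the C phase. It vanishes in that phase and equals $1/4$ in the ferromagnetic-1 (FM1) phase. It reaches its maximum, $\kappa=1$, only for nematic states and for rotations of $\alpha\ket{2}+\beta\ket{-2}$, which include the ferromagnetic-2 (FM2) phase.

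Since the density does not vanish in a filled core, we need a rule for locating the vortex line. For $\kappa<1$ we remove the singlet amplitude by the projection
\begin{equation}
\Pi\zeta=\frac{\zeta-\lambda T\zeta}{\|\zeta-\lambda T\zeta\|},\qquad
\lambda=\frac{S}{1+\sqrt{1-|S|^2}},
\label{Pi}
\end{equation}
where $(T\zeta)_m=(-1)^m\zeta_{-m}^*$ is the time-reversed spinor. The vortex lines are the zeros of
\begin{equation}
J(\zeta)=A_{30}(\Pi\zeta).
\end{equation}
Appendix~\ref{app:theory} justifies this rule. Away from the zeros the field deforms continuously into the C phase, and each transverse zero is a $1/3$ vortex. Moreover, the contact interactions change neither $\kappa$ nor $|J|$ at any point, whatever the scattering lengths.

We treat all pulses as impulsive, so that the atoms do not move while they act. A resonant microwave and radio-frequency sequence is modeled as an arbitrary uniform unitary transformation of the eight levels $\ket{F,m}$ with $F=1,2$.

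The first protocol starts from the spin-1 vortex with a polar core used in Ref.~\cite{xiao}. We write it as $f\ket{1,1}+g\ket{1,0}$, with $f=e^{i\phi}\sin\beta(\rho)$ and $g=\cos\beta(\rho)$ in cylindrical coordinates. The smooth profile $\beta$ rises with positive slope from $0$ on the axis to $\pi/2$ outside the core. As in that experiment, we transfer $\ket{1,1}$ to $\zC$. We now also divide the \emph{core} atoms in the ratio $1:2$, between $\ket{2,1}$ and $\ket{2,-2}$. This gives
\begin{equation}
\zeta=\tfrac{1}{\sqrt3}\,\bigl(f,\;g,\;0,\;\sqrt2f,\;\sqrt2g\bigr)^T .
\label{triple}
\end{equation}

\emph{Result 1.} The state~\eqref{triple} has $\kappa\le1/3$ and $J=\sqrt2f^3+g^3$. It contains exactly three $1/3$ vortices, at $\tan\beta=2^{-1/6}$ and $\phi=\pi/3,\pi,5\pi/3$. No two of them commute.

The total circulation is still one quantum, and the change requires no spatially structured drive. Composite vortices and triangular cores have been discussed before for spin-2 condensates~\cite{turner,tiling}. Here the three constituents are prepared deterministically and their charges follow exactly (Appendix~\ref{app:pulses}).

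The second protocol starts from a vortex-free condensate in the state $(\sqrt2\ket{1,1}+\ket{1,0})/\sqrt3$. Let the Pauli matrices act on the pair $(\ket{1,1},\ket{1,-1})$, and measure $x,y,z$ in units of a chosen length $1/k$. A gradient pulse along $x$ applies $e^{-icx\sigma_z}$, with $c$ set by the pulse area, and leaves $\ket{1,0}$ untouched. Uniform $\pi/2$ pulses before and after it replace $\sigma_z$ by $\sigma_x$ or $\sigma_y$. We use the seven gradient pulses
\begin{equation}
U=R\,e^{-iz\sigma_z}R,\qquad
R=e^{-ix\sigma_x/2}e^{-iy\sigma_y}e^{-ix\sigma_x/2}.
\label{sequence}
\end{equation}
They take $\ket{1,1}$ to $u\ket{1,1}+v\ket{1,-1}$, where
\begin{align}
u&=\cos z\,(2\cos^2x\cos^2y-1)-i\sin z,\nonumber\\
v&=-2i\cos x\cos y\cos z\,(\sin x\cos y+i\sin y).
\label{uv}
\end{align}
The uniform transfers $\ket{1,0}\to\ket{2,2}$, $\ket{1,-1}\to\ket{2,0}$, and $\ket{1,1}\to\ket{2,-1}$ then give, without discarding any atoms,
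\begin{equation}
\zeta=\tfrac1{\sqrt3}\,\bigl(1,\;0,\;\sqrt2\,v,\;\sqrt2\,u,\;0\bigr)^T .
\label{trefoil}
\end{equation}

\emph{Result 2.} In the cube $|x|,|y|,|z|\le\pi/2$, the state~\eqref{trefoil} has $\kappa\le5/9$ and is exactly cyclic on the faces. Its vortex set is the single closed curve
\begin{equation}
u=\tfrac12e^{3i\vartheta},\qquad v=-\tfrac{\sqrt3}{2}e^{2i\vartheta},\qquad 0\le\vartheta<2\pi .
\label{curve}
\end{equation}
This curve is a trefoil knot. It is a $1/3$ vortex, and the charges of its three arcs do not commute with one another.

The knot type and class of charges are those of the trefoil in Refs.~\cite{rajamaki,knots}. A centered spherical cloud with radius between $1.3/k$ and $2/k$ contains this knot and no other vortex.

The construction draws on three known ideas. The pair $(u,v)$ is a two-component skyrmion, for which Ruostekoski and Anglin proposed structured driving fields~\cite{anglin}. Position-dependent rotations can be synthesized from inhomogeneous phases and uniform pulses~\cite{li}. The trefoil is the zero set of $u^2+v^3$ on a three-sphere~\cite{milnor}, a description of the kind used to knot optical vortices~\cite{dennis}. What is new is that a short sequence gives the skyrmion exactly, and that an undriven third of the atoms turns it into a non-Abelian knot, because $A_{30}$ then takes the form $u^2+v^3$ up to coefficients.

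To describe what protects the knot, we call a continuous spinor field on a ball or cube \emph{admissible} if $\kappa<1$ throughout and $J\neq0$ on the boundary. The density is assumed not to vanish there. The states with $\kappa=1$ have codimension four, so a generic field in three dimensions avoids them.

\emph{Result 3.} Every admissible field has an index $\nu\in\Z_8$ with the following properties.
\begin{enumerate}
\item[(i)] It is constant during any continuous evolution through admissible fields.
\item[(ii)] It vanishes if there are no vortices. It also vanishes if the zeros of $J$ are transverse and either have mutually commuting charges or form a collection of unknotted, unlinked rings.
\item[(iii)] It equals $\pm1$ for the state~\eqref{trefoil}. Applying the sequence~\eqref{sequence} $n$ times gives $\pm n$, so all eight values can be prepared.
\item[(iv)] It equals $\pm1$ for every continuous field $\zeta'$ with $|\zeta^\dagger\zeta'|^2\ge0.94$ throughout the cube, where $\zeta$ is the state~\eqref{trefoil}. Every such field is admissible.
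\end{enumerate}

Thus the trefoil cannot disappear or decay into simple rings unless a vortex reaches the boundary, the density vanishes, or $\kappa$ reaches $1$ somewhere. No assumption is made about the equation of motion or the width of the cores. The statement covers reconnections, rungs, and shrinking loops as long as their cores stay below this threshold. The condition on $\kappa$ cannot be dropped: Appendix~\ref{app:pulses} gives a deformation that removes the knot and has $\kappa=1$ at a single point and instant.

The modulus eight has a known counterpart. Nosaka found that the homotopy invariant of link diagrams colored by the four vertices of a tetrahedron takes values in $\Z_8\oplus\Z_2$~\cite{nosaka}. Our index is defined from the wave function itself, and we do not claim that it is a complete invariant.

\section{CONCLUDING REMARKS}

The controls that produced commuting vortices in Ref.~\cite{xiao} can, within the impulsive approximation, produce non-commuting vortices and a protected knot. This answers the preparation question of Ref.~\cite{rajamaki} for the trefoil, with an explicit tolerance to errors. The knot is written entirely in the long-lived $F=1$ manifold and is moved to $F=2$ only at the last step.

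We have performed no experiment or simulation, and our results do not determine a lifetime. The imprinted states are not stationary. We have not shown that the three vortices separate, or that the trefoil relaxes to the moving knot of Ref.~\cite{knots}. Kinetic motion and the quadratic Zeeman shift can change $\kappa$, and cores with $\kappa=1$ do occur in the C phase~\cite{xiao}. In $^{87}$Rb, atom loss and a slow drift towards the BN phase also limit observations~\cite{xiao}. Result~3 reduces the question of survival to a local test: while the vortices remain inside the cloud, it is enough to check that the maximum of $\kappa$ stays below one.

\appendix

\section{Spin-2 mean-field theory}
\label{app:theory}

\subsection{Interactions and the singlet projection}

The interaction energy density is~\cite{review}
\begin{equation}
\tfrac12n^2\bigl(c_0+c_1|\Fav|^2+c_2|A_{20}|^2\bigr),
\end{equation}
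where $n$ is the density. The singlet amplitudes are
\begin{align}
S=\sqrt5A_{20}={}&2\zeta_2\zeta_{-2}-2\zeta_1\zeta_{-1}+\zeta_0^2,\\
A_{30}={}&\tfrac{3\sqrt6}{2}\bigl(\zeta_1^2\zeta_{-2}+\zeta_{-1}^2\zeta_2\bigr)\nonumber\\
&+\zeta_0\bigl(\zeta_0^2-3\zeta_1\zeta_{-1}-6\zeta_2\zeta_{-2}\bigr).
\end{align}

The vectors fixed by $T$ form a real five-dimensional space, on which $S$ is the squared norm and $\Fav=0$. Choose the global phase so that $S\ge0$. Then
\begin{equation}
\zeta=\cos\theta\,e_1+i\sin\theta\,e_2,\qquad 0\le\theta\le\pi/4,
\end{equation}
with $e_1,e_2$ orthonormal and fixed by $T$, and $S=\cos2\theta$. For $\theta>0$, Eq.~\eqref{Pi} gives $\Pi\zeta=(e_1+ie_2)/\sqrt2$. The spin of $\zeta$ is $\sin2\theta$ times that of $\Pi\zeta$. Hence
\begin{equation}
1-\kappa(\zeta)=(1-|S|^2)\,[1-\kappa(\Pi\zeta)].
\label{factor}
\end{equation}
Since $|\Fav|\le2$, with equality only in the FM2 phase, we have $\kappa\le1$. Equality holds exactly when $\theta=0$, which is a nematic state, or when $\Pi\zeta$ is FM2. This is the bound that underlies the known ferromagnetic--nematic boundary $c_2=20c_1$~\cite{review}.

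Let $V$ be the set of unit spinors with $S=0$, and let $K\subset V$ be the FM2 manifold. Increasing $\theta$ to $\pi/4$ deforms the set $\{\kappa<1\}$ onto $V\setminus K$ and leaves $J$ unchanged.

In the Gross--Pitaevskii equation, the $c_0$, $c_1$, and linear Zeeman terms generate phase changes and spin rotations. These preserve $\kappa$ and $|J|$. The $c_2$ term gives $i\dot\zeta\propto S\,T\zeta$. Write $\zeta=a\chi+bT\chi$ with $\chi\in V$ and $|a|>|b|$, so that $S=2ab$. Then $i\dot a\propto|b|^2a$ and $i\dot b\propto|a|^2b$, with a real constant of proportionality. Thus $|S|$ is constant and $\Pi\zeta$ changes only by a phase. It follows that these terms together conserve $\kappa$ and $|J|$ pointwise. Their exact solution is given in Ref.~\cite{symes}.

\subsection{Majorana points and singular vortex lines}

The Majorana points are represented by the roots of the binary quartic
\begin{equation}
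\zeta_2\xi^4+2\zeta_1\xi^3\eta+\sqrt6\,\zeta_0\xi^2\eta^2+2\zeta_{-1}\xi\eta^3+\zeta_{-2}\eta^4 .
\end{equation}
Its two classical invariants are proportional to $S$ and $A_{30}$. The nonzero quartics with $S=0$ form three orbits of $\mathrm{GL}(2,\mathbb C)$~\cite{olver}. The first has four distinct roots and $A_{30}\ne0$, and contains $\zC$. The second has a triple and a simple root and $A_{30}=0$, and contains $\ket{-1}$. The third has a quadruple root and is the cone over $K$.

The stabilizer of $\zC$ is unitary. Indeed, the M\"obius maps that permute the vertices of a regular tetrahedron are its twelve rotations, and any accompanying scalar must have modulus one. Write an element of $\mathrm{GL}(2,\mathbb C)$ as $PW$, with $P$ positive and $W$ unitary. The path $P^\tau W$, for $\tau$ from $1$ to $0$, therefore descends to a deformation of the first orbit onto the C manifold $M$. Consequently
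\begin{equation}
\{\kappa<1,\ J\ne0\}\ \text{deformation retracts onto}\ M .
\label{retract}
\end{equation}
The universal cover of $M$ is $\mathbb R\times\SU(2)$. Thus $\pi_2(M)=0$, and a vortex charge is a pair consisting of a phase winding and an element of $\SU(2)$~\cite{semenoff}.

The second orbit is connected, and $A_{30}$ vanishes simply on it, as one sees from $A_{30}=\tfrac{3\sqrt6}{2}\zeta_2\zeta_{-1}^2$ on the span of $\ket2$ and $\ket{-1}$. All small loops that encircle it once positively are therefore conjugate to
\begin{equation}
\tfrac1{\sqrt3}(e^{i\phi},0,0,\sqrt2,0)^T=e^{i\phi/3}e^{i\phi\hat F_z/3}\zC .
\end{equation}
This is a $1/3$ vortex with charge $(1/3,e^{i\pi\sigma_z/3})$, whose $\SU(2)$ part has trace $1$. Transport around it permutes three Majorana points cyclically. It fixes the fourth, which is the point that stays simple on the vortex line.

A state with a triple root can be rotated so that only $\zeta_{-1}$ and $\zeta_{-2}$ are nonzero. It therefore has $|\Fav|\ge1$. Together with Eq.~\eqref{factor}, this shows that
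\begin{equation}
\kappa<\tfrac14\quad\Longrightarrow\quad J\ne0 .
\label{quarter}
\end{equation}

\subsection{The index}

We first define an integer for fields on $S^3$. The space $V$ is the Stiefel manifold of orthonormal two-frames in $\mathbb R^5$. It is a closed orientable seven-manifold with $H_3(V)=\Z_2$ and $H_4(V)=0$~\cite{hatcher}. It is also a circle bundle over the quadric $Q=\{S=0\}\subset\mathbb{CP}^4$, and $H_2(Q)=\Z$ is generated by a line. Taking preimages defines a homomorphism $H_2(Q)\to H_3(V)$. The three-manifold $K$ is the preimage of the curve of spin coherent states, which has degree four. Hence $[K]=0$ in $H_3(V)$.

Choose a four-chain in $V$ with boundary $K$. Intersection with this chain defines the linking number
\begin{equation}
N:H_3(V\setminus K)\to\Z .
\end{equation}
It does not depend on the chain, because $H_4(V)=0$, and it is $\pm1$ on a small three-sphere normal to $K$. For a field $\zeta:S^3\to\{\kappa<1\}$, we let $N$ be the linking number of the cycle $\Pi\zeta$. It is a homotopy invariant.

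The key property is the following. \emph{If a simple Majorana point of $\Pi\zeta$ can be chosen continuously over all of $S^3$, then $N$ is a multiple of eight.}

To prove this, use at each position a quantization axis for which the chosen root is $\xi=0$. The components of $\Pi\zeta$ then obey $\zeta_{-2}=0$ and $\zeta_{-1}\ne0$. Replace $\zeta_m$ by $\tau^{m+1}\zeta_m$ for $m\ge-1$, normalize, and let $\tau$ decrease from $1$ to $0$. This operation commutes with rotations about the axis, so it is globally well defined. It preserves $S=0$ and keeps the root simple, so it avoids $K$. It ends in the FM1 manifold, which is $\SO(3)$.

The group $\pi_3(\SO(3))$ is generated by the map $h\mapsto D(h)\ket{-1}$, where $h\in\SU(2)$ and $D$ is the spin-2 representation. The states $\cos\alpha\ket{-1}+\sin\alpha\ket2$ connect $\ket{-1}$ to $\zC$ within $V\setminus K$. The generator is therefore homotopic to $h\mapsto D(h)\zC$. Now $\zC$ is fixed, including its phase, by the $\pi$ rotations about the three twofold axes of the tetrahedron. These lift to the quaternion group $Q_8$, so the map factors through the eightfold covering $S^3\to S^3/Q_8$. Its homology class is eight times another class, which proves the property.

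A vortex-free field on $S^3$ has four distinct Majorana points everywhere. Since $S^3$ is simply connected, one of them can be followed globally, and $N\in8\Z$.

Now consider an admissible field on a ball. By Eq.~\eqref{retract} and $\pi_2(M)=0$, it extends without vortices over the complementary ball in $S^3$. Two such extensions differ by a vortex-free field on $S^3$. Hence
\begin{equation}
\nu=N \bmod 8
\end{equation}
is well defined. During an admissible evolution, the history of the boundary values can be inserted as a collar between the ball and a fixed extension. This gives a homotopy on $S^3$ and proves Result~3(i).

For Result~3(ii), suppose that $J$ vanishes transversely on a link and that all charges commute. Transport around each meridian permutes the Majorana points by a three-cycle. Commuting three-cycles on four objects have the same fixed point, and meridians generate the fundamental group of the link complement. One Majorana point is therefore single valued off the link. It continues to the simple point on each vortex line, so $\nu=0$.

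This applies in particular to a single unknotted ring, whose complement has a cyclic fundamental group. A collection of unknotted, unlinked rings can be enclosed in disjoint balls, one for each ring. Cap off each ball without vortices. The total cycle is then the sum of the capped balls and one vortex-free three-sphere, so again $\nu=0$.

\section{Pulse sequences}
\label{app:pulses}

\subsection{Three non-commuting vortices}

The spinors $\zC$ and $(0,1,0,0,\sqrt2)^T/\sqrt3$ are orthonormal, so Eq.~\eqref{triple} results from a uniform unitary transformation. Substitution gives
\begin{gather}
S=0,\qquad A_{30}=\sqrt2f^3+g^3,\nonumber\\
\langle\hat F_z\rangle=-|g|^2,\qquad \langle\hat F_+\rangle=2f^*g .
\end{gather}
Thus $\Pi\zeta=\zeta$ and $\kappa=|g|^2-\tfrac34|g|^4\le\tfrac13$. The function $J$ has the three simple zeros stated in Result~1, each with positive winding.

Let $\gamma_1,\gamma_2,\gamma_3$ be the $\SU(2)$ parts of their charges, referred to a common base point. Each has trace $1$. Outside the core the field is $e^{i\phi}\zC$, which contains no spin rotation, so $\gamma_1\gamma_2\gamma_3=\mathbf 1$. Suppose that $\gamma_1$ and $\gamma_2$ commute. Commuting elements of $\SU(2)$ with equal traces are equal or mutually inverse. Then $\gamma_3$ is either $\gamma_1^{-2}$, with trace $-1$, or $\mathbf 1$, with trace $2$. Both are impossible. The relation is invariant under cyclic permutations, so the same argument excludes the other two pairs. This proves Result~1.

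\subsection{The trefoil}

Anticommutation of the Pauli matrices gives $R=R_0-i(R_1\sigma_x+R_2\sigma_y)$, with
\begin{equation}
(R_0,R_1,R_2)=(\cos x\cos y,\ \sin x\cos y,\ \sin y).
\label{Rvec}
\end{equation}
Since $R\sigma_zR=\sigma_z$, we have $U=\cos z\,R^2-i\sin z\,\sigma_z$. The first column of this matrix is Eq.~\eqref{uv}.

Equation~\eqref{Rvec} maps the open square $|x|,|y|<\pi/2$ diffeomorphically onto the hemisphere $R_0>0$. Squaring $R$ doubles the polar angle and maps this hemisphere onto a two-sphere with one point removed. The coordinate $z$ then acts as a latitude on $S^3$. Hence $(u,v)$ is a diffeomorphism from the open cube onto $S^3$ minus the arc $\{v=0,\ \mathrm{Re}\,u\le0\}$. The faces map into this arc, where Eq.~\eqref{trefoil} is a cyclic state.

For any spinor supported on $m=2,0,-1$, with populations $n_m=|\zeta_m|^2$, we have $S=\zeta_0^2$, $\langle\hat F_z\rangle=2n_2-n_{-1}$, and $|\langle\hat F_+\rangle|^2=6n_0n_{-1}$. Therefore
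\begin{equation}
1-\kappa=2n_2n_0+3n_2n_{-1}+\tfrac12n_0n_{-1}+\tfrac34n_{-1}^2 .
\label{plane}
\end{equation}
This vanishes only for the states $\ket2$ and $\ket0$. For Eq.~\eqref{trefoil}, $n_2=1/3$ and $n_{-1}=2/3-n_0$, which gives $\kappa=n_0-n_0^2/4\le5/9$.

To find the vortices, put $r=\zeta_0$, $s=\zeta_{-1}$, and $\mu=|\lambda|<1$. Since $S=r^2$, we have $\lambda r^*=\mu r$ and $\lambda|r|^2=\mu r^2$. Thus
\begin{equation}
\zeta-\lambda T\zeta=\bigl(\tfrac1{\sqrt3},\ \lambda s^*,\ (1-\mu)r,\ s,\ -\tfrac{\lambda}{\sqrt3}\bigr)^T .
\end{equation}
The trio amplitude of this vector is
\begin{multline}
\tfrac{3}{\sqrt2}\bigl(s^2-\lambda^3s^{*2}\bigr)\\
+(1-\mu)\,r\,\bigl[(1-\mu)^2r^2+\lambda(2-3|s|^2)\bigr].
\end{multline}
Because $2-3|s|^2=3|r|^2$, the second line equals $(1-\mu^3)r^3=r^3-\lambda^3r^{*3}$. Up to a positive factor, therefore,
\begin{gather}
J=A-\lambda^3A^*,\\
A=A_{30}(\zeta)=\sqrt2\,u^2+(2/3)^{3/2}v^3 .
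\end{gather}
Since $|\lambda|<1$, $J$ and $A$ have the same zeros, with the same transversality and winding.

The equation $A=0$ reads $v^3=-\tfrac{3\sqrt3}{2}u^2$. On $|u|^2+|v|^2=1$ its modulus has the unique solution $|v|=\sqrt3/2$, $|u|=1/2$, and its phase gives Eq.~\eqref{curve}. The zero is transverse: the two terms of $A$ vary monotonically and oppositely in modulus with $|v|$, while their relative phase varies with $\arg u$. The curve is the $(2,3)$ torus knot and avoids the removed arc. Its preimage in the cube is therefore a trefoil.

We next compute the index. Contracting the boundary values within the arc gives a vortex-free extension, for which $(u,v)$ has degree $\pm1$. Now scale $u$ and $v$ in Eq.~\eqref{trefoil} by $\epsilon\in(0,1]$ and normalize. By Eq.~\eqref{plane}, $\kappa<1$ throughout. For small $\epsilon$,
\begin{equation}
\Pi\zeta=\ket2+\sqrt2\,\epsilon\,\bigl(v\ket0+u\ket{-1}\bigr)+O(\epsilon^2).
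\end{equation}
At $\ket2$, the tangent space of $V$ is spanned by $i\ket2$ and the complex multiples of $\ket1$, $\ket0$, and $\ket{-1}$. The tangent space of $K$ is spanned by $i\ket2$ and the complex multiples of $\ket1$. The field thus covers a small sphere normal to $K$ once, and $N=\pm1$. Replacing $U$ by $U^n$ composes the map with the $n$th power map of $\SU(2)$. That map has degree $n$ and preserves the circle $v=0$, so $N=\pm n$. This proves Result~3(iii).

In the standard diagram of a trefoil, the charge of each arc is the conjugate of a second by the third. If any two commuted, all three would commute, and Result~3(ii) would give $\nu=0$. This completes the proof of Result~2.

To locate the knot, note that $|v|=2|R_0\cos z|\sqrt{1-R_0^2}$ everywhere. A vortex therefore requires $|\cos z|\ge\sqrt3/2$ and $|\cos x\cos y|\ge1/2$. Within the cube, $\cos x\le e^{-x^2/2}$ then gives $x^2+y^2+z^2\le2\ln2+(\pi/6)^2<1.3^2$. Outside the cube, the same conditions require one coordinate to be at least $2\pi/3>2$ in magnitude.

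Finally, consider the normalized fields
\begin{equation}
\zeta_\tau\propto\bigl(1+\tau,\ 0,\ \sqrt2\,v,\ \sqrt2\,(u-\tau),\ 0\bigr)^T,\qquad\tau\ge0 .
\end{equation}
They begin at the trefoil and tend to a uniform cyclic state as $\tau\to\infty$. On the faces $S=0$ and $J\propto(u-\tau)^2\ne0$. By Eq.~\eqref{plane}, $\kappa=1$ only when $v=0$ and $u=\tau$, that is, at the center of the cube at $\tau=1$. A single such event is thus enough to remove the knot.

\subsection{Errors and time scales}

The vector $\mathbf G=(\Fav/2,\mathrm{Re}\,S,\mathrm{Im}\,S)$ is real quadratic in $\zeta$, and $|\mathbf G|^2=\kappa\le1$. Along a great circle of unit spinors with arc length $\alpha$, its component along any fixed unit vector has the form $w=a+b\cos(2\alpha+\alpha_0)$, with $|a|+|b|\le1$. It follows that $(dw/d\alpha)^2\le4(1-w^2)$. Maximizing over the unit vector shows that $\arcsin\sqrt\kappa$ changes by at most $2\alpha$ over an arc of length $\alpha$.

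Suppose that $|\zeta^\dagger\zeta'|^2\ge0.94>\cos^2 15^\circ$ throughout the cube. The phase of the overlap is a continuous real function there, and it can be removed from $\zeta'$ continuously without changing $\kappa$ or $|J|$. Join $\zeta$ to $\zeta'$ at each point by the shorter great-circle arc, whose length is below $15^\circ$. Along this homotopy
\begin{equation}
\arcsin\sqrt\kappa<\arcsin\tfrac{\sqrt5}{3}+30^\circ<90^\circ ,
\end{equation}
so $\kappa<1$. On the faces $\kappa$ starts at zero and stays below $\sin^2 30^\circ=1/4$, so $J\ne0$ by Eq.~\eqref{quarter}. The homotopy is admissible, which proves Result~3(iv).

The gradient pulses can be made with a quadrupole field $b_q(X,Y,-2Z)$, where $X,Y,Z$ are unscaled coordinates, and a strong bias $B_0$ along one axis. The field magnitude is then linear in the coordinate along the bias, up to relative corrections of order $b_qL/B_0$ in a cloud of size $L$. The bias is turned adiabatically between pulses. Uniform Zeeman phases are absorbed into the uniform pulses.

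As an estimate, take $b_q=4.3$~G/cm and $B_0=1$~G, which are values used in Ref.~\cite{xiao}, and $k=0.25~\mu\mathrm{m}^{-1}$. With a Zeeman shift of $0.70$~MHz/G, the seven gradient pulses last about $0.6$~ms in total. The velocities imparted are of order $\hbar k/M_{\mathrm a}\approx0.2~\mu$m/ms, where $M_{\mathrm a}$ is the atomic mass, so displacements are small compared with $1/k=4~\mu$m. This estimate omits the time needed for the uniform pulses and for turning the bias. It supports the impulsive approximation but does not establish the fidelity of a particular apparatus.

\end{document}
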